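\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\e{\varepsilon}
\def\n{\vskip 0.2cm\noindent}
\def\QED{\par\rightline{QED}}
\title{The rank of continuous webs of codimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By theorems of Bol and Chern, the rank of a smooth $d$-web of codimension one in dimension $n$ is at most the Castelnuovo number $\pi(n,d)$. We determine when this remains true without differentiability.

\medskip
For $d\le 2n$, the bound holds for every continuous web. Moreover, a continuous $2n$-web of maximal rank is algebraizable: the theorem of Lie and Wirtinger needs no derivative.

\medskip
For every $d$, the bound holds for webs whose charts are bi-Lipschitz, and so does the smaller bound of Cavalier and Lehmann for ordinary webs.

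\medskip
Both results are optimal. For every $d\ge 2n+1$ there are continuous webs of infinite rank. Their charts and inverse charts may be given any modulus of continuity weaker than Lipschitz; alternatively, all their leaves may be taken $C^\infty$.
\end{abstract}

\section{Introduction}

Let $U$ be a connected open set in $\R^n$, and let $d>n\ge2$. A {\bf continuous $d$-web} on $U$ is a family of continuous functions $u_1,\dots,u_d:U\to\R$ such that $u_I=(u_i)_{i\in I}$ is injective for every set $I$ of $n$ indices. Its leaves are the level sets of the $u_i$. The condition is the topological form of strong general position: $n$ leaves from different families have at most one common point. We call the web {\bf Lipschitz} if all the maps $u_I$ are bi-Lipschitz. This is locally the case when the $u_i$ are $C^1$ and any $n$ of their differentials are independent.

An {\bf abelian relation} is a family $f=(f_i)$ of continuous functions $f_i:u_i(U)\to\R$ such that
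$$f_1(u_1)+\dots+f_d(u_d)\ \hbox{ is constant on }U .$$
Each $f_i$ is taken up to an additive constant. The {\bf rank} of the web is the dimension of the space of abelian relations. The rank at a point is the dimension of the space of their germs.

For smooth webs, Bol ([Bo], $n=2$) and Chern ([C]) proved that the rank is at most
$$\pi(n,d)=\sum_{h\ge1}\bigl(d-h(n-1)-1\bigr)^+ .$$
A $2n$-web of rank $\pi(n,2n)=n+1$ comes from an algebraic curve: this is the theorem of Lie and Wirtinger on hypersurfaces of double translation (see [L], [PP]). Cavalier and Lehmann ([CL]) refine the bound by solving the equation order by order. Each order $h$ brings $d$ unknowns, and a linear system whose rank at a point $m$ is
$$r_h(m)=\dim\ \mathrm{span}\bigl\{(du_i(m))^h:\ 1\le i\le d\bigr\}.$$
Put $c(n,h)=\binom{n-1+h}{h}$, and let us say that the web is {\bf ordinary} at $m$ if $r_h(m)=\min(d,c(n,h))$ for all $h$. For ordinary holomorphic webs with $d\ge c(n,2)$, their bound is $\sum_{h\ge1}(d-c(n,h))^+$.

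All these proofs differentiate the web and the relation several times. Yet Blaschke's school introduced webs as topological objects, and obtained the hexagon theorem for planar $3$-webs from continuity alone ([Bl], [BB]). Does the bound on the rank hold without differentiability? The problem is as old as the bound. It is also a case of what Hilbert asks about Abel's functional equations in the second part of his fifth problem ([H]). We know of no earlier answer, even to the question whether the rank is always finite. The regularity theorems of J\'arai ([J]) and Pirio ([P]) allow rough $f_i$, but they require differentiable $u_i$. So does the work of Vitushkin and Henkin ([VH]) on the sums $\sum f_i(u_i)$.

The answer is given by the following four theorems.

\begin{theorem}
If $d\le 2n$, every continuous $d$-web has rank at most $\pi(n,d)$.
\end{theorem}

\begin{theorem}
Let a continuous $2n$-web have rank $n+1$ at a point $m$. Then some homeomorphism from a neighbourhood of $m$ onto an open set of $\mathbb P_n(\R)$ sends each leaf into a hyperplane, and all these hyperplanes belong to one algebraic curve of degree $2n$ in the dual projective space.
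\end{theorem}

\begin{theorem}
For any $d$, the rank of a Lipschitz $d$-web is at most $\sum_{h\ge1}(d-r_h(m))$, for almost every $m\in U$. In particular it is at most $\pi(n,d)$. It is at most $\sum_{h\ge1}(d-c(n,h))^+$ if the web is ordinary on a set of positive measure.
\end{theorem}

\begin{theorem}
Let $d\ge 2n+1$. On a ball of $\R^n$ there exist continuous $d$-webs whose rank is infinite at every point. One may impose either of the following conditions.

$(i)$ All the maps $u_I$ and $u_I^{-1}$ have modulus of continuity $O(\omega)$, where $\omega$ is any given concave modulus with $\omega(t)/t\to\infty$ as $t\to0$.

$(ii)$ The leaves are $C^\infty$ hypersurfaces. Their tangent hyperplanes vary continuously on the ball, and are as close as we wish to those of a given affine web in general position.
\end{theorem}

Thus, in the plane, Bol's bound $(d-1)(d-2)/2$ holds for all continuous $d$-webs exactly when $d\le4$. If the affine web in $(ii)$ is ordinary, we get a web which is ordinary at every point and still has infinite rank.

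The Lipschitz bound follows the count of [CL], with substitutes for the derivatives. For $d\le 2n$ only the orders $1$ and $2$ contribute to this count. The system of order $1$ says that if $d-n$ of the $f_i'$ vanish at a point, then all of them do. The system of order $2$ says that such a zero is simple. Lemmas 3.1 and 3.3 are topological forms of these two statements. For Lipschitz webs, we recover the systems of all orders by rescaling at one point. The comparison with the tangent affine web appears, for smooth webs, in [T] and [CL].

Theorem 1.4 rests on Kolmogorov's superposition theorem ([Ko]), proved by Baire category as in [Ka]. What we add is that the inner functions can be made to form a web, with the stated regularity, and that values of the outer functions can be prescribed. Fridman ([F]) obtained Lipschitz inner functions, and Sternfeld ([S]) showed that $2n$ inner functions never represent all continuous functions. These two results concern the image of the map $f\mapsto\sum f_i(u_i)$, whereas the rank concerns its kernel.

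\section{Notations and background}

\subsection{Boxes}

By invariance of domain, each $u_I$ is a homeomorphism onto an open set. An {\bf $I$-box} is the inverse image under $u_I$ of a product of intervals contained in $u_I(U)$. Its {\bf axes} through a point are the coordinate lines through that point.

On an arc where $n-1$ of the $u_i$ are constant, each of the others is injective, hence strictly monotone. So in an $I$-box, each $u_j$ with $j\notin I$ is strictly monotone in every coordinate. By continuity, the direction of variation does not depend on the other coordinates.

\subsection{Continuation of abelian relations}

\begin{lemma}
If $d-n$ of the functions $f_i(u_i)$ in an abelian relation are constant near a point, then $f=0$ on $U$.
\end{lemma}

\n Proof: The $n$ remaining $u_i$ are coordinates, so all the $f_i(u_i)$ are constant near that point $x_0$. Let $S_i$ be the largest open interval around $u_i(x_0)$ on which $f_i$ is constant, and let $D=\bigcap u_i^{-1}(S_i)$.

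At a point $x\in U\cap\partial D$, some $u_i(x)$ is an endpoint of $S_i$. This must happen for more than $n$ indices, since otherwise the first sentence of the proof, applied at $x$, would enlarge $S_i$. Hence $U\cap\partial D$ is finite. A finite set does not disconnect $U$, so $D$ is dense in $U$ and all the $f_i$ are constant.
\QED

Restriction of abelian relations is therefore injective. The rank at a point is the supremum of the ranks on its connected neighbourhoods.

\subsection{Affine webs}

Let $l_1,\dots,l_d$ be linear forms, any $n$ of them independent, and let $r_h$ be the dimension of the span of the $l_i^h$. The next lemma is classical (see [T], [CL]).

\begin{lemma}
Modulo constants, the families of functions $g_i\in L^\infty_{loc}(\R)$ with $\sum g_i(l_i)=0$ almost everywhere form a space of dimension $\sum_{h\ge1}(d-r_h)\le\pi(n,d)$.
\end{lemma}

\n Proof: Fix $i$. For each $j\ne i$, differentiate in the sense of distributions along a vector of $\ker l_j\setminus\ker l_i$. We get $g_i^{(d-1)}=0$, so $g_i$ is a polynomial. The terms of degree $h$ satisfy $\sum w_il_i^h=0$, a system whose solutions form a space of dimension $d-r_h$.

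Now take at most $h(n-1)+1$ of the forms, single out one of them, and split the others into $h$ groups of at most $n-1$. For each group, differentiate along a vector killed by the group but not by the chosen form. This shows that the $h$-th powers of these forms are independent. Hence $r_h\ge\min(d,h(n-1)+1)$.
\QED

\section{Definition and properties of the critical set $Z$}

In this section $d\le2n$, and $f$ is an abelian relation of a continuous web.

Let $C_i$ be the set of $t\in u_i(U)$ such that $f_i$ is injective on no neighbourhood of $t$. It is the closure in $u_i(U)$ of the set of local extrema of $f_i$, strict or not. If $f_i(a)=f_i(b)$ with $a<b$, then $C_i$ meets $(a,b)$. The {\bf critical set} of $f$ is
$$Z=\{z\in U:\ u_i(z)\in C_i\ \hbox{ for all }i\}.$$

\begin{lemma}
If $u_i(z)\in C_i$ for $d-n$ indices $i$, then $z\in Z$.
\end{lemma}

\n Proof: This is a linking argument, as in critical point theory. Let $K$ be the set of these indices and $J$ its complement, so that $|K|\le n=|J|$. Complete $(u_i)_{i\in K}$ to a chart $u_I$. Since this chart is open and the $C_j$ are closed, we may assume that $f_i$ has a local extremum at $u_i(z)$ for every $i\in K$.

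Let $G=\sum_{i\in K}f_i(u_i)$, normalized by $G(z)=0$. Centre the chart at $z$ and split its coordinates as $(x',x'')$, where $x'$ collects the $i\in K$ for which the extremum is a minimum. Then $G\ge0$ on a small closed ball $X$ of $\{x''=0\}$, and $G\le0$ on a small closed ball $Y$ of $\{x'=0\}$, both centred at $z$.

Suppose that some $f_j$, $j\in J$, is strictly monotone near $u_j(z)$. Up to a constant, $G=-\sum_{k\in J}f_k(u_k)$. If $X$ is small, a translation of the coordinate $u_j$ in the chart $u_J$ gives a continuous map $\varphi=(\varphi',\varphi'')$ on $X$, arbitrarily close to the inclusion, with $G\circ\varphi>0$. By Brouwer's theorem, $x'\mapsto x'-\varphi'(x')$ has a fixed point in $X$. So $\varphi(X)$ meets $Y$, where $G\le0$. This is a contradiction.
\QED

\begin{lemma}
If $Z$ has an interior point, then $f=0$.
\end{lemma}

\n Proof: Assume $f\neq0$. By lemma 2.1 we may shrink $U$. So we may suppose that $Z=U$, and that each $f_i$ is either constant or constant on no interval. By the same lemma, more than $n$ of the $f_i$ are of the second kind. Choose a set $I$ of $n$ such indices, and a set $J$ of $n$ indices containing the complement of $I$.

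For $i\in I$, the function $f_i$ is monotone on no interval. Hence every interval contains a \emph{valley} of $f_i$, that is, a segment on which the minimum is smaller than both end values. (On a segment containing no valley, $f_i$ would be monotone on each side of its maximum.)

\n {\it Step 1: two boxes.} Inside an open $J$-box $B'$, take a compact $I$-box $B$ whose sides are valleys. Let $z$ minimize $\sum_{i\in I} f_i(u_i)$ on $B$, and put $t_k=u_k(z)$. Set $g_k=f_k-f_k(t_k)$ for $k\in I$, and $g_k=f_k(t_k)-f_k$ for $k\notin I$. Then
$$G:=\sum_{k\in I}g_k(u_k)=\sum_{k\notin I}g_k(u_k).$$
We have $G\ge0$ on $B$, and $G>\eta$ on $\partial B$ for some $\eta>0$. The component $D$ of $z$ in $\{G<\eta\}$ is therefore contained in $B$.

The axes of $B'$ through $z$ leave $B$, so $G$ is constant on none of them. This forces $d=2n$, with $J$ the complement of $I$.

Let $S_k$ be the component of $t_k$ in $\{g_k<\eta\}$. On the $k$-th axis through $z$, of $B$ or of $B'$, we have $G=g_k(u_k)$. Since $D\subset B$, it follows that $S_k$ is relatively compact in the corresponding side, that $g_k\ge0$ on $S_k$, and that $g_k=\eta$ at its ends. Consider the boxes $B_I=u_I^{-1}(\prod_{k\in I}S_k)$ and $B_J=u_J^{-1}(\prod_{k\in J}S_k)$. On their boundaries $G\ge\eta$. So both contain $D$, and their axes through $z$ lie in $D$. These properties are symmetric in $I$ and $J$.

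\n {\it Step 2: $t_k$ is the only zero of $g_k$ in $S_k$.} Let $N_k$ be the compact set of these zeros, and let $N=D\cap G^{-1}(0)$. Changing one coordinate at a time, we see that $N$ is the product of the $N_k$, $k\in I$, in $B_I$. It is also the product of the $N_k$, $k\in J$, in $B_J$.

Suppose that some $N_k$ has two points, say with $k\in J$, and take $j\in J\setminus\{k\}$. By the second description, $u_j$ attains its maximum on $N$ at two points at least. By the first, it does so at only one point, because $u_j$ is strictly monotone in each coordinate of $B_I$. Hence $N_k=\{t_k\}$ for all $k$.

\n {\it Step 3: the other minima.} Given $p>0$, call $t\in S_k\setminus\{t_k\}$ a \emph{well} of $g_k$ if $g_k(t)+p\le\eta$, and if $g_k\ge g_k(t)$ on the component of $t$ in $\{g_k<g_k(t)+p\}$. For $k\in I$ there is a valley in $S_k\setminus\{t_k\}$, so we can fix $p$ such that wells exist.

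Two wells of $g_k$ with different values have disjoint components, and $g_k$ oscillates by $p$ on each component. By uniform continuity, the wells have only finitely many values. Let $e=g_k(t)$ be the least value of a well, over all $k$. By step 2, $e>0$.

Say $k\in I$. Let $x\in D$ be the point with $u_k=t$ on the $k$-th axis through $z$, and let $W\subset D$ be its component in $\{G<e+p\}$. Consider the $I$-box whose sides are the component of $t$ in $\{g_k<e+p\}$ and, for $i\in I\setminus\{k\}$, the component of $t_i$ in $\{g_i<p\}$. In this box $G\ge e$, and on its boundary $G\ge e+p$. Hence $G\ge e$ on $W$.

Let $j\in J$. We have $g_j(u_j(x))\le G(x)=e$. Also $u_j(x)\ne t_j$, since $u_j$ is injective on the axis joining $z$ to $x$. Restricting the inequality $G\ge e$ on $W$ to the $j$-th axis of $B_J$ through $x$, we find that $u_j(x)$ is a well of $g_j$. Thus $e=\sum_{j\in J}g_j(u_j(x))\ge ne$, which is absurd.
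\QED

\begin{lemma}
Let $d=2n$. Every $m\in U$ has a connected open neighbourhood $V$, independent of $f$, with the following property. If $f\ne0$ and $z\in Z\cap V$, then $C_i\cap u_i(V)=\{u_i(z)\}$ for all $i$.
\end{lemma}

\n Proof: It suffices to treat $i=1$. Fix an open $\{1,\dots,n\}$-box around $m$. The points and arcs used below are obtained from values in the intervals $u_k(V)$ by applying maps $u_I^{-1}$ at most twice. So they exist and lie in this box, provided that $V$ is small. On all of them, $u_3,\dots,u_n$ keep the values that they have at $z$. By lemma 3.1, such a point belongs to $Z$ as soon as $u_k\in C_k$ there for two further indices $k$.

We first show that $C_1$ has no gap in $u_1(V)$. Suppose that $a<b$ belong to $C_1\cap u_1(V)$ and that $C_1\cap(a,b)=\emptyset$. Let $x\in Z$ be the point with $u_1=a$ and $u_2=u_2(z)$. For $k\in\{2,n+1,n+2\}$, let $A_k$ be the arc from $x$ on which $u_k$ is constant and $u_1$ runs through $[a,b]$. Its other end $y_k$ belongs to $Z$.

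The three points $y_k$ are distinct: a common end of two of the arcs would share $n$ of its values $u_i$ with $x$. They lie on the arc $u_1=b$. Name the three indices $\alpha,\beta,\gamma$ so that $y_\beta$ is the middle point. Then $u_\gamma(y_\beta)$ lies strictly between $u_\gamma(y_\alpha)$ and $u_\gamma(y_\gamma)=u_\gamma(x)$. So some interior point $w$ of $A_\alpha$ satisfies $u_\gamma(w)=u_\gamma(y_\beta)\in C_\gamma$. Since $u_\alpha(w)\in C_\alpha$, we get $w\in Z$, although $a<u_1(w)<b$. This is a contradiction.

Consequently, if $C_1\cap u_1(V)$ had two points, it would contain an interval. Then $Z$ would contain an arc on which $u_2,\dots,u_n$ are constant. At an interior point $x$ of this arc, $C_j$ would be a neighbourhood of $u_j(x)$ for all $j>n$. Lemmas 3.1 and 3.2 would then give $f=0$.
\QED

\section{Computation of the rank for $d\le2n$}

\subsection{The upper bound}

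\n {\bf Proof of theorem 1.1 in the case $d<2n$:} Here $\pi(n,d)=d-n$. Choose $a_i<b_i$ in the $i$-th side of a $\{1,\dots,n\}$-box, and impose on $f$ the $d-n$ linear conditions
$$f_i(a_i)=f_i(b_i),\qquad 1\le i\le d-n.$$
By lemma 3.1, there is a point $z\in Z$. Given any $j$, we can vary $u_j$ near $z$ while keeping $d-n\le n-1$ other functions $u_i$ fixed. By lemma 3.1 again, $C_j$ is a neighbourhood of $u_j(z)$. So $z$ is interior to $Z$, and $f=0$ by lemma 3.2.
\QED

\n {\bf Proof of theorem 1.1 in the case $d=2n$:} Here $\pi(n,d)=n+1$. Take the box inside a neighbourhood $V$ given by lemma 3.3. To the $n$ conditions above, add $f_1(b_1)=f_1(b_1')$, where $b_1'>b_1$ belongs to the first side. Then $Z$ meets $V$, and $C_1\cap u_1(V)$ has two points. Hence $f=0$.
\QED

\subsection{Webs of maximal rank}

Let $d=2n$, and let the rank at $m$ be $n+1$. Shrink $U$ so that the space $\cal A$ of abelian relations has dimension $n+1$, and take $V$ as in lemma 3.3. We shall build a topological version of Poincar\'e's map (see [PP]).

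Suppose that $f\ne0$ has a critical point $z\in V$. On $u_i(V)$, the function $f_i$ is strictly monotone on each side of $u_i(z)$, and has there a strict minimum or a strict maximum. Call the list of these $2n$ alternatives the \emph{type} of $f$. The relations $f$ and $-f$ have different types.

Such an $f$ exists, since $n$ linear conditions force a critical point. Fix its type. Let $\Omega\subset{\cal A}\setminus\{0\}$ be the cone of all relations of this type with a critical point in $V$. Denote that point by $\zeta(f)$, and put $\tau_i=u_i\circ\zeta$. Let $\Sigma$ be the intersection of $\Omega$ with a Euclidean unit sphere of $\cal A$.

\begin{lemma}
The cone $\Omega$ is open, and $\zeta:\Sigma\to V$ is a homeomorphism. In each convex open subset of $\Omega$, the nonempty level sets of $\tau_i$ are sections by linear hyperplanes.
\end{lemma}

\n Proof: Strict extrema persist under small perturbations. By lemmas 3.1 and 3.3, $\Omega$ is therefore open and $\zeta$ is continuous. If $f^\nu\in\Sigma$ tends to $f$ and $\zeta(f^\nu)$ tends to $z\in V$, then each $f_i$ has an extremum of the prescribed kind at $u_i(z)$, so $f\in\Sigma$. Thus $\zeta:\Sigma\to V$ is proper. Each set $\zeta^{-1}(z)\cup\{0\}$ is a closed convex cone containing no line. In particular, the fibres of $\zeta$ in $\Sigma$ are connected.

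\n {\it The level sets.} Let $O\subset\Omega$ be convex and open, and let $t\in\tau_i(O)$. If the $i$-th extremum is a minimum, then $\tau_i(f)\le t$ means that $f_i$ is nondecreasing on $u_i(V)\cap[t,\infty)$. This is a convex condition on $f$. The same holds for $\tau_i(f)\ge t$, for maxima, and, by taking increasing unions, for strict inequalities. So $O\cap\{\tau_i<t\}$ and $O\cap\{\tau_i>t\}$ are open and convex, with convex complements in $O$. Each of them is empty or is cut out by an open half-space.

Call a point of $\tau_i^{-1}(t)$ \emph{thin} if it lies in the closure of both sets, and \emph{thick} otherwise. Near a thin point, the level set is a hyperplane across which $\tau_i-t$ changes sign. This hyperplane is linear, because the level set is a cone. Near a thick point, the level set contains a closed half-space through that point. Both kinds of points form open subsets of the level set. We must show that there are no thick points.

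Call $t$ \emph{exceptional} for $i$ if $\tau_i^{-1}(t)$ has a thick point. Such a level set has nonempty interior, so there are only countably many exceptional values. Call $z\in V$ \emph{good} if at least $n$ of the $u_i(z)$ are not exceptional. All but countably many points are good, so the good points form a dense connected set.

\n {\it Surjectivity.} Let $z=\zeta(f)$ be good. Near each of its points, the cone $\zeta^{-1}(z)$ is an intersection of $n$ linear hyperplanes. Since its closure is convex and contains no line, it is a ray. So the $n$ hyperplanes at $f$ are independent. By the Poincar\'e--Miranda theorem, applied to the corresponding functions $\tau_i$, the point $z$ is interior to $\zeta(\Sigma)$.

As $\zeta(\Sigma)$ is closed in $V$, it contains all the good points or none. In the second case $\zeta$ would have countable image, and so be locally constant. A fibre would then be open and compact in the sphere, hence equal to it, which is impossible. Therefore $\zeta(\Sigma)=V$.

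\n {\it There is no thick point.} Suppose that $f$ is a thick point of $\tau_i^{-1}(t)$. Let $L\subset V$ be a small connected open piece of the leaf $u_i=t$ around $\zeta(f)$. Since $\zeta|_\Sigma$ is proper and onto, with connected fibres, $\zeta^{-1}(L)$ is connected. So all its points are thick.

By Baire's theorem, there is $z\in L$ such that no $u_j(z)$ with $j\ne i$ is exceptional. This point is good, so $\zeta^{-1}(z)$ is a ray. But locally $\zeta^{-1}(z)$ contains the intersection of a half-space with $n-1$ hyperplanes, which has dimension at least $2$. This is a contradiction.

The level sets in $O$ are thus hyperplane sections, and every point is good. Hence $\zeta:\Sigma\to V$ is a proper continuous bijection.
\QED

We shall use the converse of Abel's theorem ([G]; see also [PP]). It states the following. \emph{Let $d$ germs of smooth complex curves in $\mathbb P_n$ meet a hyperplane $H_0$ transversally, at distinct points. Suppose that they carry nonzero holomorphic $1$-forms whose trace vanishes for hyperplanes near $H_0$. Then they lie on an algebraic curve of degree $d$.} We reduce to it by the classical method of moments of a linear web (compare [BB]).

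\n {\bf Proof of theorem 1.2:} By lemma 4.1 and a central projection, we may assume that the leaves are pieces of hyperplanes. Take affine coordinates $(x,y)\in\R^{n-1}\times\R$ centred at $m$, with the $y$-axis transverse to the leaves through $m$. Near $m$, the leaves of the $i$-th family are
$$y=t+a_i(t)\cdot x ,$$
and we take $t$ as the value of $u_i$. Since these leaves are disjoint over a fixed ball of $\R^{n-1}$, the functions $a_i$, and then $u_i$, are Lipschitz near $0$. The vectors $a_i(0)$ are distinct. Choose a linear form $\lambda$ that separates them, and put $b_i=\lambda(a_i)$. Choose also $f\in\Omega$ such that $\zeta(f)$ lies on no leaf through $m$. Then each $f_i$ is strictly monotone near $0$.

For a polynomial $P$ in $a=(a^1,\dots,a^{n-1})$, put
$$M_P=\sum_i\int_0^{u_i}P(a_i(t))\,df_i(t).$$
In the sense of distributions, $\partial M_P/\partial x_\alpha=-\partial M_{a^\alpha P}/\partial y$. Indeed, this holds term by term when $f_i$ is $C^1$, because $u_i$ is constant on its leaves. It extends to continuous $f_i$ by uniform approximation, after integrating by parts in $t$.

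Since $M_1$ is constant, $\partial_y^kM_P=0$ for $k>\deg P$. By continuity, $M_P(0,y)$ is a polynomial in $y$. Thus, on an interval around $0$ independent of $P$,
$$\sum_iP(a_i(t))\,df_i(t)=q_P(t)\,dt,\qquad q_P\ \hbox{ a polynomial}.$$
Multiplying by powers of $t$, we may let $P$ depend polynomially on $t$ as well. For $P=\lambda^k$, $0\le k<d$, we have a Vandermonde system. It shows that $df_i=w_i\,dt$ with $w_i$ continuous. As $f_i$ is strictly monotone, $w_i\neq0$ on a dense open set.

Take $t_0$ at which no $w_i$ vanishes. The map $(w,b)\mapsto(\sum_iw_ib_i^k)_{0\le k<2d}$ has invertible Jacobian when the $w_i$ are nonzero and the $b_i$ are distinct. So the $w_i$ and $b_i$ are analytic near $t_0$. Taking $P=a^\alpha\lambda^k$, we see that the $a_i$ are analytic there too. The abelian relation says that the forms $w_i\,dt$ on the curves $t\mapsto(t,a_i(t))$ have trace zero. By the converse of Abel's theorem, the germs of these curves at $t_0$ lie on an algebraic curve $\Gamma$ of degree $d$.

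Let $R(t,a)$ be a polynomial vanishing on $\Gamma$. The polynomials $q_{R\lambda^k}$ vanish near $t_0$, hence identically. The Vandermonde system gives $w_i(t)R(t,a_i(t))=0$ on the whole interval, and so $R(t,a_i(t))=0$. All the leaves near $m$ therefore belong to $\Gamma$.
\QED

\section{Computation of the rank for Lipschitz webs}

Now $d$ is arbitrary and the web is Lipschitz. Let $m$ be a point where all the $u_i$ are differentiable, and which is a Lebesgue point of all the $du_i$. Almost every point is of this kind. Any $n$ of the forms $l_i=du_i(m)$ are independent, since the $u_I$ are bi-Lipschitz.

Normalize so that $m=0$, $u_i(0)=0$, $|l_i|=1$, and $f_i(0)=0$ for every abelian relation. By lemma 2.1, for small $\e>0$,
$$\|f\|_\e=\max_i\ \max_{|t|\le\e}|f_i(t)|$$
is a norm on the space of abelian relations.

\begin{lemma}
There are $\theta<1$ and $\e_0>0$ such that $\|f\|_\e\le(d-1)\|f\|_{\theta\e}$ for every abelian relation $f$ and every $\e\le\e_0$.
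\end{lemma}

\n Proof: Let $v_i$ be the unit vector with $l_i(v_i)=1$. Choose $\theta<1$ larger than all the $|l_j(v_i)|$, $j\ne i$. On a small segment of $\R v_i$ around $0$, we have $|u_j|\le\theta|u_i|$ for $j\neq i$, and $u_i$ takes all small values. It remains to write $f_i(u_i)=-\sum_{j\ne i}f_j(u_j)$ on this segment.
\QED

Let $\e_\nu\to0$, and let $f^\nu$ be abelian relations with $\|f^\nu\|_{\e_\nu}$ bounded. Put
$$u_i^\nu(x)=u_i(\e_\nu x)/\e_\nu,\qquad g_i^\nu(t)=f_i^\nu(\e_\nu t).$$
By lemma 5.1, on every compact interval the $g_i^\nu$ are defined and uniformly bounded for large $\nu$. Along a subsequence, they converge weak-$*$ on compact intervals to functions $g_i\in L^\infty_{loc}(\R)$. The next proof uses compensated compactness in an elementary form, and integration along the leaves as in [VH] and [J].

\begin{lemma}
We have $\sum g_i(l_i)=0$ almost everywhere. If all the $g_i$ are constant, then $\|f^\nu\|_{\e_\nu}\to0$ along the subsequence.
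\end{lemma}

\n Proof: The maps $u_I^\nu$ are uniformly bi-Lipschitz, and their images exhaust $\R^n$. By the choice of $m$, they tend to $l_I$ locally uniformly, and their differentials converge in $L^1_{loc}$. So, for $\psi$ continuous with compact support,
$$\psi(u_I^\nu)\,|\det du_I^\nu|\longrightarrow\psi(l_I)\,|\det l_I|\quad\hbox{in }L^1,$$
with supports in a fixed ball. By a change of variables, if $H_\nu\to H$ weak-$*$ on compact sets of $\R^n$, then $H_\nu(u_I^\nu)\to H(l_I)$ in the same sense.

Apply this to the functions $g_i^\nu(s_i)$ and $g_i^\nu(s_i)g_j^\nu(s_j)$ of $s\in\R^I$, where $i\ne j$ belong to $I$. We obtain the weak limits
$$g_i^\nu(u_i^\nu)\to g_i(l_i),\qquad g_i^\nu(u_i^\nu)\,g_j^\nu(u_j^\nu)\to g_i(l_i)\,g_j(l_j).$$
The first assertion follows.

Suppose that each $g_i$ is a constant $c_i$, so that $\sum c_i=0$. Multiply the identity $\sum_j(g_j^\nu(u_j^\nu)-c_j)=0$ by its $i$-th term. The mixed products tend weakly to $0$, and hence so does the square of the $i$-th term. Therefore $g_i^\nu\to c_i$ in $L^2_{loc}(\R)$.

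For $|t|\le1$, let $\gamma_t(y)$, $0\le y\le1$, be the point where $(u^\nu_1,\dots,u^\nu_n)=(t,y,0,\dots,0)$. Let $E=\{2,n+1,\dots,d\}$. For $j\in E$, the function $u_j^\nu\circ\gamma_t$ is bounded and bi-Lipschitz, uniformly in $t$ and $\nu$. Hence
$$g_1^\nu(t)=-\sum_{j\in E}\int_0^1g_j^\nu\bigl(u_j^\nu(\gamma_t(y))\bigr)\,dy\longrightarrow-\sum_{j\in E}c_j$$
uniformly in $t$. Since $g_1^\nu(0)=0$, this limit is $0$. The same argument applies to every index.
\QED

\n {\bf Proof of theorem 1.3:} Take a space of abelian relations of finite dimension $r$. By Auerbach's lemma, for each $\nu$ it has a basis $f^{\nu,1},\dots,f^{\nu,r}$ such that
$$\max_k|\alpha_k|\le\Bigl\|\sum_k\alpha_kf^{\nu,k}\Bigr\|_{\e_\nu}\le\sum_k|\alpha_k|\qquad\hbox{for all }\alpha\in\R^r.$$
Along a common subsequence, the $r$ rescaled relations have weak limits. By lemma 5.2, these limits are relations of the affine web $(l_i)$, and they are linearly independent modulo constants. Lemma 2.2 gives $r\le\sum_{h\ge1}(d-r_h(m))\le\pi(n,d)$.
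\QED

\section{Examples}

In this section $d\ge2n+1$. Let $Q$ be the closed ball of radius $1/8$ centred at $0$, and let $U$ be its interior. Fix linear forms $l_1,\dots,l_d$ of norm $1$, any $n$ of them independent. Fix $\e>0$ so small that
$$\max_{i\in I}|l_i(v)|\ge2\e|v|\qquad\hbox{for all $v\in\R^n$ and all $I$ with $|I|=n$.}\eqno(*)$$

\subsection{A criterion for infinite rank}

\begin{definition}
Let $\delta>0$, and let $T\subset\R$ be finite. A family $(u_i)\in C(Q)^d$ is \emph{$(\delta,T)$-separating} if there are compact sets $G_i\subset Q$ such that

$(a)$ each point of $Q$ lies outside at most $n$ of the $G_i$;

$(b)$ if $x,x'\in G_i$ and $u_i(x)=u_i(x')$, then $|x-x'|<\delta$;

$(c)$ $u_i(G_i)\cap T=\emptyset$.
\end{definition}

By compactness, this is an open condition in $C(Q)^d$.

\begin{lemma}
If a continuous web is $(\delta,T)$-separating for all $\delta>0$ and all finite $T\subset\mathbb Q$, then its rank is infinite at every point of $U$.
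\end{lemma}

\n Proof: We first run Kolmogorov's iteration. Fix $T$ and a nonzero $F\in C(Q)$. Choose $\delta$ so that $F$ varies by at most $\|F\|/2d$ between points at distance less than $\delta$.

By $(b)$, $(c)$ and compactness, we can cover $u_i(G_i)$ by finitely many open intervals which avoid $T$, and whose inverse images in $G_i$ are nonempty and have diameter less than $\delta$. Choose a point $x_k$ in each inverse image. Take continuous functions $\chi_k\ge0$ supported in these intervals, whose sum is at most $1$ and equals $1$ on $u_i(G_i)$. Put $f_i=d^{-1}\sum_kF(x_k)\chi_k$.

Then $f_i|_T=0$ and $\|f_i\|\le\|F\|/d$. The difference $|F/d-f_i(u_i)|$ is at most $\|F\|/2d^2$ on $G_i$, and at most $2\|F\|/d$ elsewhere. By $(a)$,
$$\Bigl\|F-\sum_if_i(u_i)\Bigr\|\le\frac{2n+1/2}{d}\,\|F\|.$$
The factor is less than $1$. Iterating, we write any $F\in C(Q)$ as $\sum f_i(u_i)$, with continuous $f_i$ that vanish on $T$.

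Apply this to $F=-g(u_1)$, where $g$ is any continuous function. Then $(g+f_1,f_2,\dots,f_d)$ is an abelian relation whose first component takes arbitrary values on $T$. For $T\subset u_1(U)$, the rank is thus at least $|T|-1$. So it is infinite on $U$, and at every point by lemma 2.1.
\QED

It is now enough to find a nonempty Baire space of webs, mapping continuously to $C(Q)^d$, in which the $(\delta,T)$-separating webs are dense for each $\delta$ and $T$. We give two such spaces.

\subsection{Almost Lipschitz webs}

\n {\bf Proof of theorem 1.4 in case $(i)$:} For a $1$-periodic function $g$, put
$$\|g\|_\omega=\sup|g|+\sup_{0<|t-t'|\le1}\frac{|g(t)-g(t')|}{\omega(|t-t'|)}.$$
Since $\omega(t)/t\to\infty$, a uniformly Lipschitz sequence that tends uniformly to $0$ also tends to $0$ in this norm. Consider the increasing homeomorphisms $\varphi$ of $\R$ such that $\varphi-\mathrm{id}$ and $\varphi^{-1}-\mathrm{id}$ are $1$-periodic and have finite norm. They form a complete metric space for the distance $\|\varphi-\psi\|_\omega+\|\varphi^{-1}-\psi^{-1}\|_\omega$. Let $\cal X$ be the closure of the set of bi-Lipschitz ones.

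For each $i$, choose a basis $l_{i1},\dots,l_{in}$ of linear forms with rational coefficients, all within $\e$ of $l_i$. To $(\varphi_{ia})\in{\cal X}^{dn}$ associate the functions
$$u_i=\sum_{a=1}^n\varphi_{ia}(l_{ia}).$$
Let $x\neq x'$ and $|I|=n$. By $(*)$, there is $i\in I$ such that the numbers $l_{ia}(x-x')$ all have the same sign, and have size at least $\e|x-x'|$. There is then no cancellation in $u_i(x)-u_i(x')$. So $u_I$ is injective, and both $u_I|_Q$ and its inverse have modulus $O(\omega)$.

It remains to prove density. For almost every choice of constants $c_{ia}$, no point of $\R^n$ satisfies $l_{ia}(x)\in c_{ia}+\Z$ for $n+1$ pairs $(i,a)$. Fix such a choice. The forms are rational, so this arrangement of hyperplanes is periodic. Hence there is $\rho\in(0,1/2)$ such that each $x$ satisfies $\mathrm{dist}(l_{ia}(x),c_{ia}+\Z)<\rho$ for at most $n$ pairs. For every integer $N\ge1$, condition $(a)$ therefore holds for the sets
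$$G_i=\{x\in Q:\ \mathrm{dist}(Nl_{ia}(x),c_{ia}+\Z)\ge\rho\ \hbox{ for all }a\}.$$

Let $\delta$ and $T$ be given, together with bi-Lipschitz maps $\varphi_{ia}$ whose constants are bounded by an integer $L$. Take a large integer $M$, and put $\sigma=M^{-n}/(n(|T|+2))$. Let $N\ge M$. Since $|T|n\sigma<M^{-n}$, we can choose $\beta$ such that the set $4LN\cdot T$ avoids $M^{-n}\Z+n\beta+[0,n\sigma]$. For $k\in\Z$, let $b(k)\in\{0,\dots,M-1\}$ be the residue of $\lfloor Mk/N\rfloor$ modulo $M$.

Fix $(i,a)$ and consider the intervals
$$A_k=\Bigl[\frac{k+c_{ia}+\rho}N,\ \frac{k+1+c_{ia}-\rho}N\Bigr],\qquad k\in\Z.$$
Let $v_k$ be a point of $(4LN)^{-1}(\Z+b(k)M^{-a}+\beta)$ nearest to $\varphi_{ia}(\min A_k)$, chosen so that $v_{k+N}=v_k+1$. Let $\psi_{ia}$ be the continuous function that increases affinely from $v_k$ to $v_k+\sigma/4LN$ on $A_k$, and is affine between these intervals.

Across each gap, $\psi_{ia}$ increases by an amount between $1/2LN$ and $(L+1)/N$. So it is bi-Lipschitz with a constant independent of $N$, and $\psi_{ia}-\varphi_{ia}=O(1/N)$. Hence $\psi_{ia}\to\varphi_{ia}$ in $\cal X$ as $N\to\infty$.

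Consider the web defined by the $\psi_{ia}$. If $x\in G_i$, each $l_{ia}(x)$ lies in an interval of some index $k_a$, and
$$4LN\,u_i(x)\in\Z+\sum_{a=1}^nb(k_a)M^{-a}+n\beta+[0,n\sigma].$$
This gives $(c)$. Since $n\sigma<M^{-n}$, it also shows that $u_i(x)$ determines the digits $b(k_a)$. So if $x,x'\in G_i$ and $u_i(x)=u_i(x')$, each $l_{ia}(x-x')$ is within $2/M$ of an integer. This integer is $0$ for $M>4$, because $|l_{ia}(x-x')|\le1/2$. Thus $(b)$ holds when $M$ is large enough.
\QED

\subsection{Webs with smooth leaves}

\n {\bf Proof of theorem 1.4 in case $(ii)$:} Consider the functions $\Phi(y,s)$ on $\R^{n-1}\times\R$ such that $\Phi-s$ is $\Z^n$-periodic and all the derivatives $\partial_y^\alpha\Phi$, $|\alpha|\ge0$, are continuous. With uniform convergence of each of these derivatives, they form a completely metrizable space. Let $\cal Y$ be the set of those $\Phi$ that are strictly increasing in $s$ and satisfy $\sup|\nabla_y\Phi|<\e$. It is a $G_\delta$ subset, hence a Baire space.

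Complete each $l_i$ to orthonormal coordinates $(y_i,l_i)$ on $\R^n$. To $(\Phi_i)\in{\cal Y}^d$ associate the functions $u_i$ defined by
$$l_i(x)=\Phi_i\bigl(y_i(x),u_i(x)\bigr).$$
They are continuous, and depend continuously on $\Phi_i$. Their level sets are $C^\infty$ graphs of slope less than $\e$ over $\ker l_i$, with continuously varying tangent hyperplanes. If $u_i(x)=u_i(x')$, then $|l_i(x-x')|\le\e|x-x'|$. By $(*)$, the $u_i$ form a web.

To prove density, let $(\Phi_i)$, $T$ and $\delta<1$ be given. Take a smooth partition of unity $p_1,\dots,p_M$ on $\R^{n-1}/\Z^{n-1}$, with supports of diameter less than $\delta/3$. For a large integer $N$, put $\Phi_{ik}=\Phi_i(\cdot,k/N)$. Define
$$\Psi_i\Bigl(\cdot\,,\frac kN+\frac a{MN}\Bigr)=\Phi_{ik}+(p_1+\dots+p_a)(\Phi_{i,k+1}-\Phi_{ik})$$
for $k\in\Z$ and $0\le a\le M$, and interpolate affinely in $s$. Then $\Psi_i$ is nondecreasing in $s$. As $N\to\infty$, it tends uniformly to $\Phi_i$, together with all its $y$-derivatives. We take $N$ so large that also $\Phi_{i,k+1}-\Phi_{ik}<\delta/3$ for all $i$ and $k$.

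Put $T'=T\cup(MN)^{-1}\Z$. Given constants $c_i$, let $H_i$ be the locally finite union of the hypersurfaces
$$l_i=\Psi_i(y_i,s)+c_i,\qquad s\in T'.$$
A smooth map $\R^n\to\R^{n+1}$ has an image of measure zero. So we can choose the $c_i$ arbitrarily small, and such that no point lies on $n+1$ of the $H_i$. By compactness, for some $\rho>0$ the sets $G_i=\{x\in Q:\mathrm{dist}(x,H_i)\ge\rho\}$ satisfy $(a)$.

For small $\tau>0$, the function $(1-\tau)\Psi_i+\tau\Phi_i+c_i$ belongs to $\cal Y$, is as close as we wish to $\Phi_i$, and differs from $\Psi_i+c_i$ by less than $\rho$. Let $(u_i)$ be the web defined by these functions. For $x\in G_i$, there are consecutive elements $s<s'$ of $T'$ such that
$$\Psi_i(y_i(x),s)+\rho\le l_i(x)-c_i\le\Psi_i(y_i(x),s')-\rho .$$
It follows that $s<u_i(x)<s'$, which gives $(c)$.

The value $u_i(x)$ thus determines $s$ and $s'$. It also determines the integers $k$ and $a\in\{1,\dots,M\}$ for which $[s,s']\subset\frac kN+[\frac{a-1}{MN},\frac a{MN}]$. The inequalities above force
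$$p_a(y_i(x))>0,\qquad \Phi_{ik}(y_i(x))\le l_i(x)-c_i\le\Phi_{i,k+1}(y_i(x)).$$
Let $x'\in G_i$ satisfy $u_i(x')=u_i(x)$. Since $Q$ has diameter $1/4$, the first condition gives $|y_i(x)-y_i(x')|<\delta/3$. The second then gives $|l_i(x-x')|<2\delta/3$. This proves $(b)$.
\QED

\n {\bf References}

\n [Bl] W. Blaschke, Results and problems about $n$-webs of curves in a plane, Bull. Amer. Math. Soc. 38, 1932, 828--830.

\n [BB] W. Blaschke and G. Bol, Geometrie der Gewebe, Springer, Berlin, 1938.

\n [Bo] G. Bol, On $n$-webs of curves in a plane, Bull. Amer. Math. Soc. 38, 1932, 855--857.

\n [CL] V. Cavalier and D. Lehmann, Ordinary holomorphic webs of codimension one, arXiv preprint, March 2007.

\n [C] S.S. Chern, Abz\"ahlungen f\"ur Gewebe, Abh. Math. Sem. Hamburg 11, 1936, 163--170.

\n [F] B.L. Fridman, Improvement in the smoothness of functions in the Kolmogorov superposition theorem, Dokl. Akad. Nauk SSSR 177, 1967, 1019--1022.

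\n [G] P.A. Griffiths, Variations on a theorem of Abel, Invent. Math. 35, 1976, 321--390.

\n [H] D. Hilbert, Mathematical problems, Bull. Amer. Math. Soc. 8, 1902, 437--479.

\n [J] A. J\'arai, Regularity properties of functional equations in several variables, Springer, New York, 2005.

\n [Ka] J.-P. Kahane, Sur le th\'eor\`eme de superposition de Kolmogorov, J. Approx. Theory 13, 1975, 229--234.

\n [Ko] A.N. Kolmogorov, On the representation of continuous functions of many variables by superposition of continuous functions of one variable and addition, Dokl. Akad. Nauk SSSR 114, 1957, 953--956.

\n [L] J.B. Little, Translation manifolds and the converse of Abel's theorem, Compositio Math. 49, 1983, 147--171.

\n [PP] J.V. Pereira and L. Pirio, An invitation to web geometry, arXiv:1107.0595.

\n [P] L. Pirio, Abelian functional equations, planar web geometry and polylogarithms, arXiv:math/0212146.

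\n [S] Y. Sternfeld, Dimension, superposition of functions and separation of points in compact metric spaces, Israel J. Math. 50, 1985, 13--53.

\n [T] J.-M. Tr\'epreau, Alg\'ebrisation des tissus de codimension 1, la g\'en\'eralisation d'un th\'eor\`eme de Bol, in Inspired by S.S. Chern, Nankai Tracts in Mathematics 11, World Scientific, 2006.

\n [VH] A.G. Vitushkin and G.M. Henkin, Linear superpositions of functions, Russian Math. Surveys 22:1, 1967, 77--125.

\end{document}
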